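# Van der Waals Black Holes without Exotic Matter: Existence, Rigidity, and Topological Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when an asymptotically AdS black hole can have exactly the Van der Waals (vdW) equation of state while its source obeys the energy conditions everywhere outside the horizon. Earlier constructions take the metric to be linear in the pressure and need exotic matter. We allow any dependence on the pressure and any entropy function, and we do not expand in a deformation parameter. For the area law and its GUP and Rainbow Gravity corrections, solutions obeying the dominant energy condition exist over an interval of pressures if and only if the interval is bounded away from zero and infinity. We give an area-law example in closed form that covers every specific volume $v>b$. We then classify the entropies for which the null energy condition can hold at all pressures. They must satisfy $S\ge \pi r_h^2+\pi b r_h+\frac{\pi b^2}{2}\ln r_h-O(1)$, and the bound is sharp. For the standard value $a=1/2\pi$, the dominant energy condition fixes both the metric and the entropy. The resulting black hole has the full liquid–gas phase structure, a zero-temperature limit obeying the Goon–Penco relation, and topological number $W=+1$.

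## 1 Introduction

Black holes in anti-de Sitter (AdS) space describe thermal states of a boundary field theory [1] and undergo phase transitions of their own [2]. Charged ones resemble a liquid–gas system [3]. The resemblance is closest when $P=3/(8\pi l^2)$ is treated as a pressure and the mass as an enthalpy [4, 5], so that

$$dM=T\,dS+V\,dP. \tag{1.1}$$

With the specific volume $v=6V/A$, where $A$ is the horizon area, the black hole can be compared with the vdW fluid,

$$T=\mathcal T(v,P)\equiv\Big(P+\frac a{v^2}\Big)(v-b),\qquad a,b>0. \tag{1.2}$$

Rajagopal, Kubizňák and Mann [6] found a metric for which (1.2) holds exactly. Its source violates the energy conditions. They took the metric linear in $P$ and regarded this choice as essentially unique. Delsate and Mann [7] extended the solution to higher dimensions. They suggested that a modulating function could restore the energy conditions on part of the phase space, and asserted that this is impossible on all of it. A recent review states that exact vdW black holes in Einstein gravity require exotic matter [8], and recent applications impose the energy conditions only near the horizon [9].

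The construction has been repeated with entropies motivated by the Generalized Uncertainty Principle (GUP) [10], the Extended Uncertainty Principle (EUP) [11] and Rainbow Gravity [12]. Anand and Noori Gashti [13] examined these solutions to first order in the deformation. They checked a generalized form [14] of the Goon–Penco extremality relation [15] and computed topological numbers at sample parameter values.

Those numbers come from the method of Wei, Liu and Mann [16], which uses

$$\mathcal F=M-\frac S\tau,\qquad \phi=\big(\partial_{r_h}\mathcal F,\,-\cot\Theta\csc\Theta\big). \tag{1.3}$$

The zeros of $\phi$ are the black holes of temperature $1/\tau$, and $W$ is the sum of their winding numbers $\omega_i$. The values $W=-1,0,+1$ all occur in [13], but for metrics with exotic sources.

Here we drop the linear ansatz and treat all entropy functions together. We show that exotic matter is not required in Einstein gravity. We also prove the assertion of [7] about the whole phase space for arbitrary pressure dependence, and find exactly which entropy corrections remove that obstruction. Section 2 contains these results. Sections 3 and 4 give their consequences for the universality relation and for the topology, and Section 5 concludes.

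## 2 Van der Waals black holes with a general entropy

We use the ansatz of [6, 13], with $G=1$:

$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Omega^2,\qquad f=\frac{r^2}{l^2}-\frac{2M}r-h(r,P)\equiv\frac{2\,[m(r,P)-M]}{r}. \tag{2.1}$$

The horizon lies at $M=m(r_h,P)$. We write $r$ for $r_h$ in thermodynamic formulas, and the subscripts $r,P,v$ on functions denote partial derivatives. Einstein's equations with $\Lambda=-8\pi P$ give the energy density and the radial and tangential pressures,

$$\rho=-p_{\parallel}=P+\frac{1-2m_r}{8\pi r^2},\qquad p_\perp=-\rho-\frac r2\rho_r .$$

The null and dominant energy conditions are therefore

$$\text{NEC: }\ \rho_r\le0,\qquad\qquad \text{DEC: }\ -4\rho\le r\rho_r\le0. \tag{2.2}$$

The DEC implies the weak energy condition, and the weak condition implies the NEC.

Let $S(r)$ be a smooth entropy with $\sigma\equiv S'/(2\pi r)>0$. The area law has $\sigma=1$. The corrected entropies used in [13] have

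$$\sigma_{\rm GUP}=\frac{4r^2}{4r^2+\alpha},\qquad \sigma_{\rm EUP}=\frac1{1+\beta r^2},\qquad \sigma_{\rm RG}=1+\frac{\gamma}{2\pi E_P^2r^2}.$$

The first law gives $T=m_r/S'=f'(r_h)/(4\pi\sigma)$ and $V=m_P$. The equation of state becomes

$$m_r=S'\,\mathcal T(v,P),\qquad v=\frac{3m_P}{2\pi r^2}, \tag{2.3}$$

and the density is given by

$$2r\rho=2Pr+\frac1{4\pi r}-\sigma T. \tag{2.4}$$

A *vdW black hole over an open interval* $\Pi\subset(0,\infty)$ is a smooth solution of (2.3) on $r>r_0$, $P\in\Pi$, for some $r_0$, with $v>b$ and with the AdS behaviour $m/r^3\to4\pi P/3$. Since $m_r>0$, every $r_h>r_0$ is an outermost horizon. Since $\rho$ does not depend on $M$, an energy condition holds outside all these horizons exactly when it holds for all $r>r_0$.

We write $\bar a=2\pi a$, and define the spinodal pressure $P_s$ by

$$\mathcal T_v=P-P_s(v),\qquad P_s(v)=\frac{a(v-2b)}{v^3}.$$

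For $v>b$ one has $-a/b^2<P_s\le P_c=a/(27b^2)$.

### 2.1 Asymptotics and characteristics

We first establish four facts about any vdW black hole that obeys the NEC.

**(A) $\rho\ge0$, $\sigma\to1$, and $v/2r\to1$ locally uniformly in $P$.**

Since $\rho$ is nonincreasing, $m_r/(4\pi r^2)$ has a limit as $r\to\infty$, and the AdS behaviour forces this limit to be $P$. Thus $\rho$ decreases to zero, locally uniformly in $P$ by Dini's theorem. Because $|\mathcal T-Pv|\le Pb+a/b$, Eq. (2.4) gives

$$v=\frac{2r}{\sigma}\,[1+o(1)]+O(1).$$

On the other hand,

$$\int_{P_1}^{P_2}v\,dP=\frac{3\,[m(r,P_2)-m(r,P_1)]}{2\pi r^2}\sim2r(P_2-P_1).$$

Comparing the two gives $\sigma\to1$ and $v\sim2r$. This already excludes the EUP entropy on every interval of pressures.

**(B) The characteristics carry a conserved label.**

Define

$$E(r)=\exp\int^r\frac{3\sigma}{s}\,ds,\qquad V_0(r)=bE(r)\int_r^\infty\frac{S'}{E}\,ds,\qquad V_k=V_0+kE,\qquad v_k=\frac{3V_k}{2\pi r^2}. \tag{2.5}$$

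As $\sigma\to1$, we have $E=r^{3+o(1)}$. The integral in $V_0$ therefore converges, and l'Hôpital's rule gives $v_0\to3b$. We fix $r_1>r_0$ such that $v_0>2b$ for $r\ge r_1$. Each $V_k$ satisfies

$$V_k'=S'(v_k-b),\qquad\text{equivalently}\qquad rv_k'=3\sigma(v_k-b)-2v_k. \tag{2.6}$$

Differentiating (2.3) with respect to $P$ gives

$$V_r-\frac{E'}{E}\,(P-P_s)\,V_P=S'(v-b).$$

Hence the label $k(r,P)=(V-V_0)/E$ is constant along the characteristic curves $P(r)$, which satisfy

$$(EP)'=E'P_s(v). \tag{2.7}$$

Distinct characteristics do not meet, because $v(r,P)$ is smooth. By (A), at each fixed pressure $P_1$,

$$k(r,P_1)\sim\frac{4\pi r^3}{3E(r)}\qquad(r\to\infty). \tag{2.8}$$

**(C) High pressure is tied to large radius.** *Suppose $\sup\Pi=\infty$, and fix $r$ and $P_1\in\Pi$ with $P_1>P_c$. For every $P\ge P_1$ there is a radius $r_2(P)$ with $k(r,P)=k(r_2,P_1)$, and $r_2\to\infty$ as $P\to\infty$.*

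To see this, follow the characteristic through $(r_2,P_1)$ backwards to $r$. Its pressure increases, and it stays finite because $P_s$ is bounded. By (2.7), $E(P-P_c)$ is nonincreasing in the radius, so the curve arrives with pressure at least

$$P_c+(P_1-P_c)\,E(r_2)/E(r).$$

The arrival pressure is continuous in $r_2$, equals $P_1$ at $r_2=r$, and diverges as $r_2\to\infty$. This proves (C).

**(D) Characteristics are ordered.** *If two characteristics with labels $k_1>k_2>0$ extend to $r=\infty$, the first lies at lower pressure throughout their common range.*

Let their pressures be $P_1(r)$ and $P_2(r)$. We have $v_{k_i}\sim3k_iE/(2\pi r^2)\to\infty$, so

$$[E(P_2-P_1)]'=E'\,[P_s(v_{k_2})-P_s(v_{k_1})]\sim C\,r^3/E=r^{o(1)},\qquad C>0.$$

The integral of this expression diverges, so $P_2>P_1$ at large $r$. The curves cannot cross, which proves (D).

Whenever $E/r^3$ has a finite positive limit, we normalize that limit to $1$ and write

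$$V_S=V_{4\pi/3},\qquad v_S=v_{4\pi/3}.$$

These functions depend only on $S$ and $b$.

### 2.2 Area-law, GUP and Rainbow Gravity vdW black holes

These three entropies satisfy

$$\sigma\to1,\qquad r^2\sigma'\to0. \tag{2.9}$$

**Result 1.** *For an entropy satisfying (2.9), the following are equivalent:*

1. *Some vdW black hole over $\Pi$ obeys the NEC.*
2. *Some vdW black hole over $\Pi$ obeys the DEC.*
3. *$\inf\Pi>0$ and $\sup\Pi<\infty$.*

Condition (2.9) gives $\sigma=1+o(1/r)$. Hence $e\equiv E/r^2=r+o(1)$ and $v_S=2r+3b+o(1)$, so that

$$2r-\sigma(v_S-b)\to-2b. \tag{2.10}$$

The DEC implies the NEC, so it remains to show that 1 implies 3 and that 3 implies 2.

*Necessity.* Suppose that the NEC holds and $\sup\Pi=\infty$. By (C) and (2.8), $v(r,P)\to v_S(r)$ as $P\to\infty$. Then $2r\rho/P$ tends to the left side of (2.10), which is negative at large $r$. This contradicts (A).

Suppose instead that $\inf\Pi=0$, and fix $P_1\in\Pi$. For large $r$, the characteristic leaving $(r,P_1)$ has a label close to $4\pi/3$, so $0<P_s(v)<P_1$ along it. By (2.7) it remains in $0<P<P_1$ at all larger radii. For $r_2>r$ it therefore lies below the characteristic leaving $(r_2,P_1)$, and (D) gives $k(r,P_1)\ge k(r_2,P_1)$.

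Letting $r_2\to\infty$ yields $v(r,P_1)\ge v_S(r)$. Since $T\ge P_1(v-b)$, Eqs. (2.4) and (2.10) give $2r\rho\le-2bP_1+o(1)$. This again contradicts (A).

*Sufficiency.* For constant $k$ and any function $K$, the expression

$$\tilde m(r,P;k)=PV_k(r)+a\int_{r_1}^r\frac{V_k'}{v_k^2}\,ds+K(k) \tag{2.11}$$

solves (2.3), by (2.6). For $\sigma=1$ these are the solutions linear in $P$ found in [6, 7].

We take their envelope, as in the classical theory of first-order equations. If $k(r,P)$ is a smooth root of $\partial_k\tilde m=0$, then $m=\tilde m(r,P;k(r,P))$ has the same first derivatives as $\tilde m$. It therefore also solves (2.3).

Put $k=\frac{2\pi}3(2-\xi)$ and choose

$$K=-\frac{\pi\lambda^3}{3\xi^2},\qquad \lambda>2b\,(\sup\Pi)^{1/3}.$$

Then $v_k=v_0+(2-\xi)e$, and the envelope condition reads

$$PE=\frac{\lambda^3}{\xi^3}+Y(r,\xi),\qquad Y=\int_{r_1}^rE'P_s(v_k)\,ds. \tag{2.12}$$

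All the estimates that follow are uniform for $P$ in the closure of $\Pi$.

For $0<\xi\le1$, $v_k(s)$ is comparable to $s$. Hence $Y=O(r)$, $\partial_\xi Y=O(r)$ and $\partial_rY=O(1)$. At large $r$, the right side of (2.12) exceeds the left as $\xi\to0$ and is smaller at $\xi=1$. At any root $\lambda^3/\xi^3\sim Pr^3$, so the $\xi$-derivative of the right side, $-3\lambda^3/\xi^4+O(r)$, is negative. The root is therefore unique and smooth.

Let $\delta_\infty=\lambda P^{-1/3}>2b$. Equation (2.12) and its $r$-derivative give $r\xi\to\delta_\infty$ and $r\xi_r/\xi\to-1$. Using (2.6),

$$v=2r+3b-\delta_\infty+o(1),\qquad rv_r=3\sigma(v-b)-2v-r\xi_r\,e=2r+o(1).$$

Substituting in (2.4) and using (2.9), we find

$$2r\rho\to P(\delta_\infty-2b)>0,$$

$$r(2r\rho)_r=2Pr-\frac1{4\pi r}-r\sigma'T-\sigma(P-P_s)\,rv_r\to0. \tag{2.13}$$

Thus $\rho>0$ and $r\rho_r/\rho\to-1$, so the DEC holds for all $r$ beyond some $r_0$. Since $\rho\to0$, the AdS behaviour also holds. This proves Result 1.

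At large $r$ the new term in $f$ is $-2\pi\lambda P^{2/3}r$. It is not polynomial in $P$, so it lies outside the ansätze considered in [6, 7].

### 2.3 An explicit vdW black hole with ordinary matter

For the area law the envelope can be written in closed form and continued down to zero temperature. Now $E=r^3$ and $v_k=3b+(2-\xi)r$, and we start the integrals at $r_1=0$. With $u=v-3b$ we have $Y=r^3\bar P(v)$, where

$$\bar P(v)=3\int_0^1s^2P_s(3b+su)\,ds=\frac{3a}{u^3}\Big(v+3b-\frac{21b^2}v+\frac{9b^3}{v^2}-8b\ln\frac v{3b}\Big).$$

Equations (2.11) and (2.12) give the metric with $v$ as radial parameter:

$$2r=v-3b+\delta,\qquad \delta=\lambda\,[P-\bar P(v)]^{-1/3}, \tag{2.14}$$

$$m=\frac{2\pi r^2}3\left[Pv-\frac\delta2(P-\bar P)+\frac{3a}{u^2}\Big(v-2b-\frac{3b^2}v-4b\ln\frac v{3b}\Big)\right]. \tag{2.15}$$

The singularities at $u=0$ are removable.

**Result 2.** *Let $a,b>0$, $\lambda=150\,(ab)^{1/3}$ and $1\le Pb^2/a\le10^5$. Then (2.14)–(2.15) is a vdW black hole with $S=A/4$ that covers every $v>b$. It obeys the DEC everywhere outside the horizon, for every mass down to the extremal one.*

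We set $b=1$ and introduce

$$p=\frac Pa,\qquad R=2r,\qquad \hat T=\frac Ta,\qquad q=\frac{v-2}{v^3},\qquad \bar q=\frac{\bar P}a .$$

Since $-1<\bar q\le1/27$, we have $p-\bar q\ge26/27$ and $3<\delta<152$. In particular $R>v$. Also $\hat T_v=p-q>0$, and

$$R_v=1+\frac{\delta\eta}3,\qquad \eta=\frac{\bar q_v}{p-\bar q},\qquad \bar q_v=3\int_0^1s^3q'(3+su)\,ds,\qquad q'=\frac{2(3-v)}{v^4}.$$

Equation (2.4) gives $\rho/a=p+1/(\bar aR^2)-\hat T/R$. The term $1/(\bar aR^2)$ obeys (2.2) by itself. It is therefore enough to show that $R_v>0$ and

$$\frac{\hat T}R\ \le\ \frac{\hat T_v}{R_v}\ \le\ 4p-\frac{3\hat T}R. \tag{2.16}$$

We use the following identity, valid for any number $z$:

$$v\hat T_v-(1+z)\hat T=\Big(p+\frac1{v^2}\Big)\big[1-(v-1)z\big]-\frac{2(v-1)}{v^2}. \tag{2.17}$$

As $2(v-1)/v^2\le1/2$ and $p\ge1$, its right side is positive whenever $(v-1)z\le1/3$.

*The range $1<v\le3$.* Here $q'$ is nonnegative and decreasing, so $0\le\bar q_v\le\frac34q'(v)$. Hence $R_v\ge1$ and

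$$(v-1)\eta\le\frac{81}{26}\,\frac{v-1}{v^4}\le\frac{81}{26}\cdot\frac{27}{256}<\frac13 .$$

From $\delta>3$ we get $\delta/R\le3/v$, and so $R_v/R\le(1+\eta)/v$. The first inequality in (2.16) now follows from (2.17) with $z=\eta$. The second follows from

$$4p-\frac{3\hat T}R-\frac{\hat T_v}{R_v}\ \ge\ 4p-\frac{3\hat T}v-\hat T_v=\frac{3p}v-\frac{2v-1}{v^3}>0 .$$

*The range $v\ge3$.* Here $-1/128\le q'\le0$, so $-3/512\le\bar q_v\le0$. Moreover $|u\bar q_v|=3|q-\bar q|\le1/9$. Since $R=u+\delta$,

$$R\,|\bar q_v|\le\frac19+\frac{3\cdot152}{512}<\frac{13}{12}.$$

With $x=\delta/R\le1$, this gives $1-\frac38x\le R_v\le1$. In particular $R_v>0$, and the first inequality in (2.16) follows from (2.17) with $z=0$.

For the second, we have $\hat T_v/R_v\le p\,(1+\frac35x)$, whereas

$$4p-\frac{3\hat T}R=p+\frac{3p(\delta-2)-3(v-1)/v^2}R\ \ge\ p+\frac{p\delta-2/3}{R}\ \ge\ p\Big(1+\frac79x\Big).$$

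This establishes (2.16).

Because $R_v>0$, Eq. (2.14) maps $v\in(b,\infty)$ smoothly and monotonically onto $r\in(r_e(P),\infty)$, where $2r_e=\delta|_{v=b}-2b>0$. The envelope construction therefore applies on this whole range. As $\delta$ is bounded, $m\sim4\pi Pr^3/3$. This proves Result 2.

### 2.4 Corrected vdW black holes at all pressures

We now take $\Pi=(0,\infty)$ and leave the entropy free. Define

$$w=\frac{V_S'}{4\pi r^2}=\frac{\sigma(v_S-b)}{2r},\qquad y=\frac{v_S}{2r}.$$

Both tend to $1$, and they satisfy $ry'=3(w-y)$. A special role is played by the entropy

$$S_*=\pi r^2+\pi br+\frac{\pi b^2}2\ln\Big(\frac{2r}b-1\Big),\qquad \frac1{\sigma_*}=1-\frac b{2r}. \tag{2.18}$$

**Result 3.**

**(a)** *An entropy admits a vdW black hole over $(0,\infty)$ obeying the NEC if and only if all of the following hold:*

- *$\bar a\le1$;*
- *$\sigma\to1$, and $E/r^3$ has a finite positive limit;*
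- *$w$ is nondecreasing at large $r$;*
- *when $\bar a=1$, also $y\ge1$ at large $r$.*

**(b)** *Every such entropy satisfies $S\ge S_*-O(1)$ as $r\to\infty$. If $\bar a=1$, then $S-S_*$ tends to a constant.*

**(c)** *For every $\bar a\le1$, the entropy $S_*$ and the metric*

$$f=\bar a-\frac{2M}r+\frac{r^2}{l^2},\qquad r_h>\frac b2, \tag{2.19}$$

*form a vdW black hole that obeys the DEC and covers all $v>b$ and $P>0$. For $\bar a=1$ this is the only entropy and metric obeying the DEC at all pressures, up to additive constants in $S$ and $M$.*

The first four steps below assume the NEC and take $r\ge r_1$.

*Step 1: the high-pressure limit.* A characteristic with $k>0$ has $v>2b$, and hence $0<P_s\le P_c$. By (2.7) it stays at finite positive pressure for all larger $r$. By (D), $k(r,\cdot)$ is nonincreasing on the set where it is positive.

By (C) and (2.8), $k(r,P)>0$ for all large $P$. If $k(r,\cdot)$ had a zero, continuity and monotonicity would fail at the largest one. So $k(r,\cdot)$ is positive and nonincreasing on $(0,\infty)$. Using (C) again, its limit as $P\to\infty$ is independent of $r$ and equals

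$$k_\infty=\lim_{r\to\infty}\frac{4\pi r^3}{3E}\ \ge0 .$$

By (2.4), $\rho/P\to1-\sigma(v_{k_\infty}-b)/2r$ as $P\to\infty$. Hence the positive function $\sigma(v_{k_\infty}-b)/2r$ is nondecreasing and at most $1$. If $k_\infty$ were zero, this function would tend to zero, which is impossible.

Thus $E/r^3$ has a finite positive limit, and after normalization $k_\infty=4\pi/3$. We conclude that $w$ is nondecreasing and $w\le1$.

*Step 2: the lower bound on the entropy.* Monotonicity of $w$ gives $V_S\le V_S(r_1)+\frac{4\pi}3r^3w$. Hence $v_S\le2rw+C/r^2$ for some $C>0$. Once $C/r^2\le b$, the bound $w\le1$ yields

$$\frac1\sigma=\frac{v_S-b}{2rw}\le1-\frac{b-C/r^2}{2rw}\le\frac1{\sigma_*}+\frac C{2r^3}.$$

Therefore $S'\ge S_*'-O(r^{-2})$, and so $S\ge S_*-O(1)$.

*Step 3: the upper bound.* Put $v_1=2\sqrt{\bar a}\,r$, with $r$ so large that $v_1\ge4b$, and choose $P=P_s(v_1)$. At this pressure

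$$v^2\big[\mathcal T(v,P)-\mathcal T(v_1,P)\big]=P\,(v-v_1)^2\Big(v-\frac{bv_1}{v_1-2b}\Big).$$

The right side is nonnegative because $v>2b$. Since $a/v_1^2=1/(8\pi r^2)$, it follows that

$$T\ge\Big(P+\frac1{8\pi r^2}\Big)(v_1-b).$$

Now $\rho\ge0$ and (2.4) give

$$\sigma\,\big(2\sqrt{\bar a}\,r-b\big)\le2r .$$

Letting $r\to\infty$ shows that $\bar a\le1$. For $\bar a=1$ the inequality reads $\sigma\le\sigma_*$. Together with Step 2, this makes $S'-S_*'$ integrable, which proves (b).

*Step 4: linearity when $\bar a=1$.* Suppose that $k>4\pi/3$ somewhere. By continuity, some characteristic has $k=4\pi\zeta/3$ with $1<\zeta<3$. Along it $v\sim2\zeta r$, and (2.7) gives $r^2P\to3a/(4\zeta^2)$. Then $rT\to2a/\zeta$, and (2.4) gives

$$r^2\rho\to\frac{a(\zeta-1)(\zeta-3)}{4\zeta^2}<0,$$

which contradicts (A). Hence $V=V_S(r)$ for all $P$ and all $r\ge r_1$.

Whenever $V=V_S$, for any $\bar a$, the density is

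$$\rho=P(1-w)+\frac{1-\bar aw/y^2}{8\pi r^2}. \tag{2.20}$$

For $\bar a=1$, the limit $P\to0$ gives $w\le y^2$, and so $ry'\le3y(y-1)$. If $y<1$ at some radius, $y$ would decrease from then on, contrary to $y\to1$. Thus $y\ge1$, and all the conditions in (a) are necessary.

*Step 5: sufficiency.* Assume the conditions in (a), and take (2.11) with $k=4\pi/3$. This solution has the AdS behaviour, and its density is (2.20). The first term of (2.20) is nonincreasing at large $r$. Since $w'\ge0$, the derivative of the second term, multiplied by $8\pi r^3$, is at most

$$-2\Big(1-\frac{\bar aw}{y^2}\Big)+\frac{6\bar aw\,(w-y)}{y^3}.$$

For $\bar a<1$ this tends to $-2(1-\bar a)<0$. For $\bar a=1$ both of its terms are nonpositive, because $w\le1\le y$. The NEC therefore holds at large $r$, which completes the proof of (a).

*Step 6: existence and rigidity.* The metric (2.19) has $m=\bar ar/2+4\pi Pr^3/3$, so $v=2r$ and

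$$m_r=4\pi r^2\Big(P+\frac a{v^2}\Big)=S_*'\,\mathcal T(v,P).$$

Its source is a cloud of strings [17], with $\rho=(1-\bar a)/(8\pi r^2)$ and $p_\perp=0$. This obeys the DEC and the strong energy condition, and it vanishes for $\bar a=1$.

Conversely, let $\bar a=1$ and assume the DEC, so that $r^4\rho$ is nonnegative and nondecreasing. By Step 4 and the limit $P\to0$ of (2.20), the function $Q=r^2(1-w/y^2)$ has the same two properties on $r\ge r_1$.

Set $D=V_S-4\pi r^3/3$. Then $D\ge0$ and $D'=-4\pi r^2(1-w)\le0$. Thus $D$ is bounded, $D'$ is integrable, and $y-1=O(r^{-3})$. Since

$$0\le Q\le r^2(y^2-1)-\frac{D'}{4\pi},$$

we have $\liminf_{r\to\infty}Q=0$, and so $Q\equiv0$. Now $w=y^2$ and $w\le1\le y$ force $w=y=1$.

Hence $\rho=0$ for $r\ge r_1$. Monotonicity of $r^4\rho$ extends this to all $r>r_0$. Therefore $m=r/2+4\pi Pr^3/3+g(P)$, and $g$ is constant because $V=4\pi r^3/3$ at large $r$. Equation (2.3) then gives $S'=S_*'$. This proves Result 3.

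It is known that Schwarzschild–AdS with the area law obeys (1.2) with $\bar a=1$ and $b=0$ [5, 7]. Result 3 shows that, at all pressures and under the NEC, a nonzero $b$ requires an entropy correction of order $\sqrt A$. For $\bar a=1$ the coefficients of both this term and the logarithm are fixed. Purely logarithmic corrections, including those of the GUP and Rainbow Gravity, are too small.

### 2.5 Matter of finite energy

The solutions of Results 1 and 2 have $\rho\propto1/r$ at large $r$, as does that of [6], but with positive sign. We show that with the area law no source of finite energy can replace this tail, even outside the ansatz (2.1).

Consider a family of metrics

$$ds^2=-e^{-2\chi}F\,dt^2+\frac{dr^2}F+r^2d\Omega^2,\qquad F=1-\frac{2\mu(r)}r+\frac{r^2}{l^2},$$

with $\chi(\infty)=0$ and finite mass $M=\mu(\infty)$. The matter may depend arbitrarily on $r_h$ and $P$. Assume the weak energy condition, and assume that $M(r_h,P)$ is $C^1$ and obeys (1.1) and (1.2) for $r_h\ge r_1$ and $P_1\le P\le P_2$.

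Einstein's equations give $\mu'=4\pi r^2\rho\ge0$ and $\chi'=-4\pi r(\rho+p_\parallel)/F\le0$. As in [18], it follows that

$$T\le T_0\equiv2Pr+\frac1{4\pi r},\qquad \Delta\equiv M-\frac r2-\frac{4\pi}3Pr^3\ge0 .$$

The first law gives $\Delta_r=2\pi r(T-T_0)\le0$. So $\Delta$ is bounded, and $T-T_0\to0$ in $L^1(dP)$ along some sequence of radii tending to infinity.

Along this sequence $v\to\infty$ in measure, so the bounded term $a(v-b)/v^2$ tends to zero in $L^1$. Equation (1.2) then gives $v-2r\to b$ in $L^1$. But

$$\int_{P_1}^{P_2}(v-2r)\,dP=\frac{3\,[\Delta(r,P_2)-\Delta(r,P_1)]}{2\pi r^2}\to0,$$

which contradicts $b>0$. No such family exists.

## 3 Universality relations in vdW black holes with ordinary matter

Following [13], we perturb the $r^2/l^2$ term of the metric, so that $m\to m+\epsilon m_1$ with $m_1=4\pi Pr^3/3$. Differentiating $M=m+\epsilon m_1$ at fixed $M$ and $P$ gives, for any entropy,

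$$-T\Big(\frac{\partial S}{\partial\epsilon}\Big)_{M}=m_1(r_h). \tag{3.1}$$

This is the thermodynamic identity behind [15]. If $T$ is replaced by the surface-gravity temperature $\sigma T$, the two sides differ by the factor $1/\sigma=d(\pi r_h^2)/dS$ found in [13, 14].

To become an extremality relation, (3.1) needs a zero-temperature limit. The solution of [6] has none, since $v=2r+3b$ gives $T>2bP$. Both of our explicit solutions have one.

For Result 2, the formulas extend analytically past $v=b$, and $m_r=2\pi rT$ has a simple zero at $r_e$. This degenerate horizon persists for small $\epsilon$ by the implicit function theorem. Using $\bar P(b)=-3(\ln3-1)a/b^2$, we obtain at $\epsilon=0$

$$\frac{\partial M_{\rm ext}}{\partial\epsilon}=\lim_{M\to M_{\rm ext}}\Big(-T\frac{\partial S}{\partial\epsilon}\Big)=\frac{\pi P}6\left[\lambda\Big(P+\frac{3(\ln3-1)a}{b^2}\Big)^{-1/3}-2b\right]^3 .$$

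For (2.18)–(2.19), $T$ vanishes as $r_h\to b/2$ for every small $\epsilon$, because $\sigma_*$ diverges there. The entropy diverges logarithmically in this limit, as it does for the classical fluid. We find

$$M_{\rm ext}=\frac{\bar ab}4+(1+\epsilon)\frac{\pi Pb^3}6,\qquad \frac{\partial M_{\rm ext}}{\partial\epsilon}=\lim_{M\to M_{\rm ext}}\Big(-T\frac{\partial S}{\partial\epsilon}\Big)=\frac{\pi Pb^3}6 .$$

In both cases the Goon–Penco relation holds exactly, with coefficient one.

## 4 Thermodynamic topology for vdW black holes with ordinary matter

The radial component of (1.3) is $\phi^{r_h}=S'\,(T-1/\tau)$, and the angular component increases through zero at $\Theta=\pi/2$. A simple zero therefore has $\omega=\operatorname{sgn}T_r$, and successive zeros alternate in sign.

By (A), the NEC forces $T\to\infty$ at large $r$. Suppose that the zeros are simple and that $T$ tends to $T_{\rm in}$ at the inner end of the family. Then

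$$W=\begin{cases}+1,&1/\tau>T_{\rm in},\\ \ \ 0,&1/\tau<T_{\rm in}.\end{cases} \tag{4.1}$$

The value $W=-1$, found for the EUP model in [13], is thus incompatible with the NEC and AdS asymptotics.

For Result 2, $T$ increases strictly from $0$ to $\infty$. At every temperature there is exactly one black hole, with $\omega=W=+1$.

For (2.18)–(2.19), $T=\mathcal T(2r,P)$ again runs from $0$ to $\infty$. For $P<P_c$, let $T_-<T_+$ be the values of $2a(v-b)^2/v^3$ at the two roots of $P_s(v)=P$. Away from the spinodal curve and the critical point, the classification is as follows.

| Pressure | Temperature | Winding numbers | $W$ |
|---|---|---|---|
| $P\ge P_c$ | any | $(+1)$ | $+1$ |
| $P<P_c$ | $1/\tau<T_-$ or $1/\tau>T_+$ | $(+1)$ | $+1$ |
| $P<P_c$ | $T_-<1/\tau<T_+$ | $(+1,-1,+1)$ | $+1$ |

The three zeros are the liquid, unstable and gas branches, and they merge at the critical radius $r_h=3b/2$. Coexistence is fixed by the equal-area law in $V=\pi v^3/6$ rather than in $v$.

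Both families lie in the class $W^{1+}$ of [19]. By Result 3(c), this is the only class available to a maximally continued family with $a=1/2\pi$ that obeys the DEC at all pressures.

### 4.1 Photon spheres

Photon spheres are the critical points of $f/r^2$. Each maximum carries charge $-1$ and each minimum carries charge $+1$ [20]. Since $f/r^2$ increases at the horizon, the total exterior charge is $-1$ if $f/r^2$ decreases at large $r$, and $0$ if it increases there.

The metric (2.19) has a single photon sphere, at $r=3M/\bar a>r_h$, with charge $-1$. For the solutions constructed in Results 1 and 2, Eq. (2.13) gives

$$\Big(\frac f{r^2}\Big)'=\frac{2\,[rm_r-3(m-M)]}{r^4}\sim\frac{2\pi P(\delta_\infty-2b)}{r^2}>0,$$

so the total charge is $0$. The solution of [6] corresponds to $\delta_\infty=0$ and has charge $-1$, as observed in [13]. Within this family, the photon-sphere charge records the sign of the energy density at large distance.

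## 5 Conclusion

An exact vdW equation of state does not require exotic matter. With the area law, or its GUP and Rainbow Gravity corrections, the DEC can be satisfied over precisely those pressure intervals that stay away from zero and infinity. Covering all pressures requires $a\le1/2\pi$ and an entropy at least as large as $S_*$, up to a constant. At $a=1/2\pi$ the DEC leaves a single solution, Schwarzschild–AdS with entropy $S_*$. Its extremality relation and topological class are then determined for all $b$, $P$ and $T$.

These statements concern static spherical metrics in four dimensions, with the identification $v=6V/A$. As in [6, 13], the source is defined through Einstein's equations and may depend on $P$, and for a $1/r$ density tail the mass is the parameter that enters the first law. The explicit area-law example is supercritical. Its tangential pressure is negative at large $r$, so its matter violates the strong energy condition there, and its adiabatic compressibility is negative. We have not studied dynamical stability, and we have not derived $S_*$ from a microscopic model.
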